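\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\quad$\Box$\par\medbreak}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{An Asymptotic Formula for the Expected Order\\ of a Random Unitary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $\mu_n$ be the mean order of an element of the finite unitary group $U(n,q)$.
Schmutz proved that $\mu_n=q^n/n^{1+o(1)}$ for fixed $q$. We obtain an asymptotic formula for
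$\mu_n$ itself. We also give an explicit formula for $\log\mu_n$ with error $O((\log\log n)^3)$,
uniformly over all prime powers $q$. In particular, for fixed $q$,
$$\log\mu_n=n\log q-\log n+(c+o(1))\frac{\log n}{\log\log n},$$
where $c=e^{-\gamma}\sum_{m\ge1}1/(m(q^m-(-1)^m))$.
The corresponding results for $GL(n,q)$ are proved at the same time.
\end{abstract}
\noindent{\bf Keywords and phrases}: {\em Unitary group, average order, cycle index, sieve}

\section{Introduction}
Let $q$ be a prime power. The unitary group $U(n,q)$ is the subgroup of $GL(n,q^2)$ that preserves
the Hermitian form $\sum_i x_iy_i^q$. Many formulas for it come from those for $GL(n,q)$ by
changing the sign of $q$, so we treat the two groups together. Throughout, either
$$G_n=U(n,q)\text{ and }Q=-q,\qquad\text{or}\qquad G_n=GL(n,q)\text{ and }Q=q.$$
Put $N_d=|Q^d-1|$, and let $C_d$ be a cyclic group of order $N_d$. Write $\mu(G)$ for the mean
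order of the elements of a finite group $G$, and put $\mu_n=\mu(G_n)$.

For fixed $q$ it is known that
\begin{equation}\label{old}
\log\mu_n=n\log q-\log n+o(\log n).
\end{equation}
This is due to Stong \cite{Stong} for $GL(n,q)$. For $U(n,q)$, Fulman \cite{Fulman} obtained the
lower bound and Schmutz \cite{Schmutz} the upper bound. Later, Thomas \cite{Thomas} proved estimates
of the same precision for the mean order of a polynomial, and Eberhard and Virchow \cite{EV}
estimated the harmonic mean of the orders in $GL(n,q)$. We know of no earlier improvement of
(\ref{old}) for either group.

Our aim is to find $\mu_n$ to within a factor $1+o(1)$. For a tuple $\bd=(d_1,\dots,d_k)$ of
positive integers, let $C(\bd)=C_{d_1}\times\dots\times C_{d_k}$ and
$\rho(\bd)=\mu(C(\bd))/|C(\bd)|$. Define
$$S_k=\lim_{X\to\infty}X^{-k}\sum_{d_1,\dots,d_k\le X}\rho(\bd),\qquad
F(x)=\sum_{k\ge1}S_k\frac{x^{k-1}}{(k-1)!},$$
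$$B=\sum_{m\ge1}\frac1{mN_m},\qquad c=e^{-\gamma}B,\qquad K=\sum_{j\ge0}\upsilon_jq^{-j}.$$
Here $\gamma$ is Euler's constant, $\upsilon_j$ is the mean order of the unipotent part of an
element of $G_j$, and $\upsilon_0=1$. Theorem \ref{main} states that, for fixed $q$,
\begin{equation}\label{new1}
\mu_n\sim Ke^{c-B}\,\frac{q^n}{n}\,F(\log n).
\end{equation}

The numbers $S_k$ play the role of a singular series. We have no closed form for them, but they
are well approximated by $B^kA_k$, where
$$A_k=\prod_p\Bigl(1-\frac1p\Bigr)^k\Bigl(1+\frac k{p-1}\Bigr)$$
is the probability that $k$ integers are pairwise coprime (T\'oth \cite{Toth}). Put
$\cA(x)=\sum_{k\ge0}A_kx^k/k!$. Theorem \ref{uniform} states that, for {\em all} $q$ and all $n\ge3$,
\begin{equation}\label{new2}
\mu_n=\frac{\varphi(N_n)}{n}\,\cA(B\log n)\,\exp\bigl(O((\log\log n)^3)\bigr),
\end{equation}
where $\varphi$ is Euler's function and the implied constant is absolute. The exponent $3$ cannot
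be lowered. It follows (Corollary \ref{expansion}) that the error term in (\ref{old}) is
asymptotic to $c\log n/\log\log n$. For $U(n,2)$, for example, $c\approx0.317$.

As in \cite{Stong,Schmutz}, we pass to a sum over partitions of $n$ and factor least common
multiples into cyclotomic values. The partitions that matter have about $c\log n/\log\log n$ parts,
and these are pairwise coprime apart from small factors. (Compositions with a given number of
pairwise coprime parts are counted in \cite{BLS,Toth2}.) To handle so many parts, we replace them
one at a time by random residues, in the manner of Lindeberg. The short parts need separate
treatment. Together with the unipotent part, they produce the constant in (\ref{new1}).

The following notation is used throughout.
\begin{itemize}
\item $p$ and $\ell$ are primes, $\Pi(x)=\prod_{p\le x}(1-1/p)$, and $x^+=\max(x,0)$.
\item $a$ is a positive integer prime to $q$, and $\ord_a$ is the order of $Q$ modulo $a$.
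\item $|f|$ is the degree of the polynomial $f$, and $\bT(f)$ is the least common multiple of the
orders of its roots.
\item Tuples are ordered and may be empty; $|\bd|=d_1+\dots+d_k$.
\item $\nu_r(\bd)$ is the number of entries of $\bd$ divisible by $r$.
\item $\beta_d=N_d/(dq^d)=(1-Q^{-d})/d$, and $\beta(\bd)=\beta_{d_1}\cdots\beta_{d_k}/k!$.
\item $\rho_a(\bd)=|C(\bd)|^{-2}\sum_{t\in C(\bd)}\lcm(a,\text{order of }t)$. Thus $\rho_1=\rho$ and
$\rho\le\rho_a\le a\rho$.
\item $\hat\rho(\bd)$ is the exponent of $C(\bd)$ divided by $|C(\bd)|$.
\item $\Phi_r$ is the absolute value of the $r$th cyclotomic polynomial at $Q$, and
$\eta_r=\sum_{\ell\mid\Phi_r}1/\ell$.
\item $L=\log n$, $J=L/\sqrt{\log L}$, $y=\log L/(4\log q)$, and $z=L^{16}$.
\item $u=(\log L)^{1/4}\log q$, $Y=L^u$, and $\Lambda=L-\log Y$.
\item $M$ is the least common multiple of the integers up to $z$, and $\bar d=\gcd(d,M)$. Also
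$\bar\rho_a(\bd)=\rho_a(\bar d_1,\dots,\bar d_k)$ and $\bar\rho=\bar\rho_1$.
\item $x_1,x_2,\dots$ are independent uniform residues modulo $M$, and $E$ is the expectation over
them. Finally $\bar S_k=E\bar\rho(x_1,\dots,x_k)$.
\end{itemize}
Implied constants may depend on $a$. They depend on $q$ only where $q$ is said to be fixed.

\section{Reduction from matrices to abelian groups}
Call a polynomial $\psi$ a {\em block} if it is monic and squarefree and its roots form one orbit of
the map $\alpha\mapsto\alpha^Q$ on $\overline{\mathbb F}_q^{\,*}$. Let $\Omega$ be the free commutative
monoid generated by the blocks. Let $P(f)$ be the proportion of matrices in $G_{|f|}$ with
characteristic polynomial $f$. The following formula is due to Fulman \cite{Fulman} for $U(n,q)$
(see also \cite[Theorem 2]{Schmutz}), and is classical for $GL(n,q)$ \cite{Reiner}.

\begin{theorem}\label{charpoly}
The characteristic polynomials of matrices in $G_n$ are the elements of $\Omega$ of degree $n$. If
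$f=\prod_\psi\psi^{m_\psi}$, then
$$P(f)=\prod_\psi q^{-|\psi|m_\psi}\prod_{i=1}^{m_\psi}(1-Q^{-|\psi|i})^{-1}.$$
\end{theorem}

Realize $C_d$ as $\{\alpha\ne0:\alpha^{Q^d}=\alpha\}$. For $\alpha\in C_d$ let
$f_{d,\alpha}=\psi^{d/|\psi|}$, where $\psi$ is the block with root $\alpha$. By Euler's identity,
$$\sum_{m\ge0}P(\psi^m)t^m=\prod_{i\ge0}(1-tq^{-|\psi|}Q^{-|\psi|i})^{-1}
=\exp\sum_{k\ge1}\frac{t^k}{kN_{k|\psi|}}.$$
Multiply over all blocks, using formal symbols with $[f][g]=[fg]$. The result is
\begin{equation}\label{cycle}
\sum_{f\in\Omega}P(f)[f]=\exp\Bigl(\sum_{d\ge1}\frac1{dN_d}\sum_{\alpha\in C_d}[f_{d,\alpha}]\Bigr).
\end{equation}
Define $b_n(a)=q^{-n}\sum_{|f|=n}P(f)\lcm(a,\bT(f))$ and $b_n=b_n(1)$. By (\ref{cycle}),
$b_n(a)=\sum_{|\bd|=n}\beta(\bd)\rho_a(\bd)$. Multiplying by $n=\sum d_i$ and using symmetry, we get
\begin{equation}\label{biased}
nb_n(a)=\sum_{|\bd|<n}\beta(\bd)\,(1-Q^{-d_0})\,\rho_a(\bd,d_0),\qquad d_0=n-|\bd|.
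\end{equation}

Suppose that the distinct block degrees of $f$ have sum $j$. Then, as in \cite{Schmutz},
\begin{equation}\label{maxT}
\bT(f)\le q^j\prod_{d\ge1}(1+2^{-d})\le3q^j.
\end{equation}
In particular $b_n(a)\le3a$. The next lemma accounts for the unipotent part exactly.

\begin{lemma}\label{unip}
There is a function $\kappa$ on $\Omega$ with $\kappa(1)=1$ such that
$$q^{-n}\mu_n=\sum_{|g|\le n}\kappa(g)q^{-|g|}b_{n-|g|}(\bT(g)),\qquad
\sum_g\kappa(g)q^{-|g|}=(1-q^{-1})K.$$
It vanishes in degree $1$, and $\sum_{|g|=j}|\kappa(g)|\bT(g)q^{-j}\ll j^2q^{-j/6}$ for $j\ge2$.
\end{lemma}
\begin{proof}
Let $\bU(f)$ be the mean order of the unipotent part of a matrix with characteristic polynomial $f$.
Then $\mu_n=\sum_{|f|=n}P(f)\bU(f)\bT(f)$, and $1\le\bU(f)\le q|f|$ for $f\ne1$.
Given the semisimple part, the unipotent part is uniform among the unipotent elements of its
centralizer. The centralizer is a product of linear or unitary groups of dimensions $m_\psi$, and a
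factor of dimension $1$ has no unipotent element except the identity. Hence $\bU(f\psi)=\bU(f)$
whenever $\psi\nmid f$.

Let $P^{-1}$ be the inverse of $P$ under convolution on $\Omega$, and put $\kappa=(P\bU)*P^{-1}$.
The first identity follows from $P\bU=\kappa*P$. So does the second, since $\sum_{|f|=j}P(f)=1$
for each $j$.

Both $P$ and $P^{-1}$ are multiplicative, and $P^{-1}(\psi)=-P(\psi)$. So if some block divides $g$
exactly once, the terms of $\kappa(g)$ cancel in pairs. For all other $g$ we have
$\bT(g)\le3q^{|g|/2}$ by (\ref{maxT}). Changing the sign of the exponent in (\ref{cycle}) shows that
$|P^{-1}|\le P$. Therefore $|\kappa(g)|\le q|g|(P*P)(g)$ for $g\neq1$, and the sum to be estimated is at most
$3j(j+1)q^{1-j/2}$. This suffices for $j\ge3$. For $j=2$ there are only $N_1$ terms, each with
$(P*P)(g)\ll q^{-2}$, so the sum is $O(1/q)$.
\end{proof}

We next collect the properties of $\rho$. A prime power $\ell^j$ prime to $q$ divides $N_d$ exactly when
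$\ord_{\ell^j}$ divides $d$, and $N_d=\prod_{r\mid d}\Phi_r$. So $\Phi_r$ has one factor $\ell$ for
each $j\ge1$ with $\ord_{\ell^j}=r$. This gives the first of the relations
\begin{equation}\label{hat}
\hat\rho(\bd)=\prod_r\Phi_r^{-(\nu_r(\bd)-1)^+},\qquad
\prod_{\ell\,\mid\,|C(\bd)|}\Bigl(1-\frac1\ell\Bigr)\le\frac{\rho(\bd)}{\hat\rho(\bd)}\le1.
\end{equation}
For the second, $\rho/\hat\rho$ is a product over the Sylow subgroups, and in an abelian $\ell$-group
a proportion at least $1-1/\ell$ of the elements have maximal order.

\begin{lemma}\label{rho}
\begin{enumerate}
\item[(a)] We have $\rho_a(\bd)/N_m\le\rho_a(\bd,m)\le\rho_a(\bd)$. Replacing an entry by a multiple of
it does not increase $\rho_a$.
\item[(b)] Suppose that $g_i\mid d_i$ for all $i$, and $\gcd(g_i,g_j)=\gcd(d_i,d_j)$ for $i\ne j$. Then
$\rho(\bd)\ge\rho(\bg)\prod_r(1-\eta_r)^+$, where $r$ runs over the integers that, for some $i$,
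divide $d_i$ but not $g_i$.
\item[(c)] If $\nu=\nu_m(\bd)\ge1$, then
$N_m\rho(\bd,m)\le\rho_{N_m}(\bd)\le\rho(\bd)\prod_{\ell\mid N_m}(1-\ell^{-\nu})^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a quotient group divides the order of an element by a divisor of the size of the kernel.
This gives (a); the same observation is used in \cite{EV}.

In (b), the numbers $(\nu_r-1)^+$ are the same for both tuples, so $\hat\rho(\bd)=\hat\rho(\bg)$.
The Sylow $\ell$-subgroups of $C(\bd)$ and $C(\bg)$ are isomorphic unless $\ell$ divides one of the
$\Phi_r$ in question. Each such $\ell$ costs at most a factor $1-1/\ell$.

The first inequality in (c) is clear. For the second, let $\ell^j$ be the $\ell$-part of $N_m$, with
$j\ge1$, and let $X$ be the $\ell$-part of the order of a random element of $C(\bd)$. The event
$X<\ell^j$ has probability at most $\ell^{-\nu}$. The mean of $\max(X,\ell^j)$ is at most the mean of
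$X$ given $X\ge\ell^j$, hence at most $(1-\ell^{-\nu})^{-1}$ times the mean of $X$.
\end{proof}

\begin{lemma}\label{eta}
We have $\eta_p\ll\log(qp)/p$. For $X\ge1$,
$$\sum_{r>X}\frac{\eta_r}r\ll\frac{\log q}{\sqrt X},\qquad\sum_{r\le X}\eta_r\ll\log^2(qX).$$
\end{lemma}
\begin{proof}
There are $O(r\log q)$ primes $\ell$ with $\ord_\ell=r$, all congruent to $1$ modulo $r$. Their
reciprocals therefore have sum $O(\log(qr)/r)$. If $\ell\mid\Phi_r$, then $r=\ell^i\ord_\ell$ for some
$i\ge0$. The first and last estimates follow. The remaining one follows from
$\sum_r\eta_rr^{-1/2}\ll\sum_{\ell\nmid q}\ell^{-1}\ord_\ell^{-1/2}\ll\log q$.
\end{proof}

\section{Estimating $S_k$}
We begin with the numbers $A_k$. Put $\tau=1+\pi^2/6$.

\begin{lemma}\label{Ak}
As $k\to\infty$,
$$\frac{\log A_k}k=-\log\log k-\gamma+\frac1{\log k}+\frac\tau{\log^2k}+O\Bigl(\frac1{\log^3k}\Bigr).$$
If $We^W=e^{-\gamma}x$ and $x\to\infty$, then $\log\cA(x)=e^W(1+W^{-1}+\tau W^{-2}+O(W^{-3}))$.
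\end{lemma}
\begin{proof}
Let $\chi(s)=\log(1+1/s)-s^{-1}1_{s>1}$. Since $A_{k+1}=\prod_p(1-1/p)^k(1+k/p)$,
$$\log A_{k+1}=k\log\Pi(k)+\sum_p\chi(p/k)+O(1).$$
The prime number theorem with its classical error term gives
$\log\Pi(k)=-\gamma-\log\log k+O(\log^{-3}k)$ and
$$\sum_p\chi(p/k)=k\int_{2/k}^\infty\frac{\chi(s)\,ds}{\log k+\log s}+O\Bigl(\frac k{\log^3k}\Bigr).$$
Since $\int_0^\infty\chi(s)\,ds=1$ and $\int_0^\infty\chi(s)\log s\,ds=-\tau$, the first claim follows.

Now write $k=e^{W+v}$. By Stirling's formula, $\log(A_kx^k/k!)$ equals
$$e^{W+v}\Bigl(1-v-\log\Bigl(1+\frac vW\Bigr)+\frac1{W+v}+\frac\tau{(W+v)^2}+O((W+v)^{-3})\Bigr).$$
For $v>2$ this is at most $-k/2$. For $-W/2\le v<-2$ it is at most $0.6e^W$, and for smaller $k$ the
same bound follows from $A_k\le1$. For $|v|\le2$ it is
$$e^W\bigl(e^v(1-v)(1+W^{-1})+\tau W^{-2}+O(|v|W^{-2}+W^{-3})\bigr).$$
In this range $1-e^v(1-v)\asymp v^2$. So the logarithm of the largest term has the stated form,
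and $\log\cA(x)$ exceeds it by $O(W)$.
\end{proof}

{\em From here to the end of Section \ref{key}, $n$ is large and $q\le L$.} Note that
$\log Y\le(\log L)^{9/4}$ and $1/(L+1)\le B<2$. Lemma \ref{rho}(a),(b) give
\begin{equation}\label{trunc}
0\le\bar\rho(\bd)-\rho(\bd)\le\bar\rho(\bd)\sum_{r>z}
\Bigl(\eta_r\sum_i1_{r\mid d_i}+\sum_{i<j}1_{r\mid d_i}1_{r\mid d_j}\Bigr).
\end{equation}
Indeed, if no two entries have a common divisor greater than $z$, then (b) applies with $g_i=\bar d_i$.

\begin{lemma}\label{Sk}
The limits $S_k$ exist, and $S_{k+1}\le S_k\le\bar S_k\le1$. For $k\le3L$,
$$S_k=\bar S_k(1+O(1/L)),\qquad\bar S_k=B^kA_k\exp(O(\log^3L)).$$
If $q$ is fixed and $L/\log^2L\le k\le3L$, then $\log(\bar S_k/B^kA_k)\gg\log^3L/(\log\log L)^2$.
\end{lemma}
\begin{proof}
Average (\ref{trunc}) over $d_1,\dots,d_k\le X$. In each term on the right, bound $\bar\rho$ by deleting
the entries that appear in the indicator. As $X\to\infty$, Lemma \ref{eta} bounds the result by
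$O(k\bar S_{k-1}z^{-1/2}\log q+k(k-1)\bar S_{k-2}z^{-1})$. Considering the event $\bar x_k=1$ shows that
$\bar S_k\ge\bar S_{k-1}\Pi(z)/N_1\gg\bar S_{k-1}L^{-2}$. Thus the upper and lower limits defining $S_k$
are both $\bar S_k(1+O(1/L))$. They do not depend on $n$, so they are equal. The inequalities come from
Lemma \ref{rho}(a).

Put $h=5\log L$, so that $N_m\ge L^3$ for $m>h$. Write $\nu_r=\nu_r(\bar x_1,\dots,\bar x_k)$. Let
$\alpha_p$ be the factor of $A_k$ at $p$. For $p\le z$ it is the probability that $\nu_p\le1$. Since
$1-\alpha_p\le k^2/p^2$, we have $\prod_{p\le z}\alpha_p\asymp A_k$.

{\em Upper bound.} Put $\Psi_r=\min(\Phi_r,L^3)$. By (\ref{hat}),
$$\bar\rho(x_1,\dots,x_k)\le L^{3h^2}\prod_{i=1}^k\Bigl(\prod_{r\le h^2,\ r\mid\bar x_i}\Psi_r^{-1}\Bigr)
\prod_{h^2<p\le z}\Phi_p^{-(\nu_p-1)^+}.$$
The factors indexed by $i$ and by $p$ are all independent. Let $m$ be the largest divisor of
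$\bar x_i$ with no prime factor above $h^2$. Each value $m\le h^2$ has probability $\Pi(h^2)/m$, and it
makes the $i$th factor at most $1/N_m+L^{-3}$. If $m>h^2$, then $m$ has a divisor in $(h,h^2]$, and the
$i$th factor is at most $L^{-3}$. The mean of this factor is therefore at most
$\Pi(h^2)B+L^{-3}\le\Pi(h^2)B(1+1/L)$.

For $p>h^2$ we have $\Phi_p\ge2^{p-3}$, and the factor at $p$ has mean at most
$$\Bigl(1-\frac1p\Bigr)^k\Bigl(1+\frac k{p-1}\sum_{j\ge0}(k/\Phi_p)^j\Bigr)=\alpha_p(1+O(k2^{-p})).$$
Since $\Pi(h^2)^k\le\prod_{p\le h^2}\alpha_p$, we obtain $\bar S_k\ll L^{3h^2}B^kA_k$.

{\em Lower bound.} Now let $m_i$ be the largest divisor of $\bar x_i$ with no prime factor above $h$.
Restrict to the event that all $m_i\le h$ and that $\nu_p\le1$ for all $p>h$. On this event
$\hat\rho\ge\prod_iN_{m_i}^{-1}$. Also $\rho/\hat\rho\ge\varphi(N_M)/N_M\gg1/z$, because
$\varphi(N)/N\gg1/\log\log N$ and $\log M\ll z$. Finally $\sum_{m\le h}1/(mN_m)\ge B(1-1/L)$. Hence
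\begin{equation}\label{lower}
\bar S_k\gg z^{-1}B^k\Pi(h)^k\prod_{h<p\le z}\alpha_p\ge B^kA_k\exp(-O(\log^2L)).
\end{equation}

For the last claim, let $\mathcal D$ be the set of products of two distinct primes in $(y/2,y]$. Its
elements exceed $h$, and $|\mathcal D|\asymp(\log L/\log\log L)^2$. Modify the event: each element of
$\mathcal D$ is to occur exactly once among the $m_i$, and all other $m_i$ are to be at most $h$. Then
$\nu_{pp'}=1$ for $pp'\in\mathcal D$. So in the bound for $\hat\rho$ we may replace $N_{pp'}$ by
$N_pN_{p'}\le4L^{1/2}$. There are at least $(k/2)^{|\mathcal D|}$ choices of positions. Thus
(\ref{lower}) improves by a factor of at least $(k/(8BL^{1/2}y^2))^{|\mathcal D|}\ge L^{|\mathcal D|/3}$.
\end{proof}

Lemma \ref{Ak} gives $A_k(BL)^k/k!\le2^{-k}$ for $k>J/2$. Also $L^k/k!\le(e/3)^k$ for $k>3L$. So
Lemma \ref{Sk} implies
\begin{equation}\label{tails}
\sum_{k>J/2}\bar S_k\frac{L^k}{k!}\le\frac1Y,\qquad
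\sum_{k\le J/2}\bar S_k\frac{L^k}{k!}=\cA(BL)\exp(O(\log^3L)).
\end{equation}

\section{Key replacement}\label{key}
We show that each entry greater than $Y$ in (\ref{biased}) can be replaced by two independent
variables, a real size and a residue modulo $M$.

We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Take $X+O(1)$
consecutive integers and, for each odd $p\le z$, remove $\omega(p)\le2$ residue classes modulo $p$. If
$D=z^s$ with $s\ge1$, the number of integers remaining is
$$(1+O(e^{-s}))X\prod_{2<p\le z}(1-\omega(p)/p)+O(D^2).$$
The next lemma is a version of Kubilius's model \cite{Kubilius}.

\begin{lemma}\label{sieve}
Let $b$ be an integer, and let $w:\mathbb Z\to[0,1]$ be such that $w(d)$ depends only on the pair
$(\bar d,\overline{b-d})$. Put $\epsilon=1/(10\log z)$. For $X'\ge X\ge1$,
$$\sum_{X<d\le X'}\frac{w(d)}d=Ew(x_1)\log\frac{X'}X+O(X^{-\epsilon}\log z).$$
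\end{lemma}
\begin{proof}
By partial summation it is enough to show that $\sum_{d\le X}w(d)=XEw(x_1)+O(X^{1-\epsilon})$. We may
assume $X\ge z^{10}$. Put $D=X^{1/10}=z^s$, so that $e^{-s}=X^{-\epsilon}$.

Let $g,g'\le D$ divide $M$, and put $r=2(gg')^2\le2X^{2/5}$. The condition
$(\bar d,\overline{b-d})=(g,g')$ says that $d$ lies in certain classes modulo $r$, and that
$d\not\equiv0,b\pmod p$ for all $p\le z$ not dividing $r$. Apply the fundamental lemma in each class.
The main term is $\gg X^{3/5}/\log^2z$, so the error $O(D^2)$ can be absorbed. Thus the number of such
$d\le X$ is $(1+O(e^{-s}))X$ times the probability that $(\bar x_1,\overline{b-x_1})=(g,g')$.

These probabilities have sum $1-O(e^{-s})$, because the probability that $\bar x_1>D$ is at most
$$e^{-s}E\bar x_1^{1/\log z}\le e^{-s}\prod_{p\le z}\frac{1-1/p}{1-p^{1/\log z-1}}\ll e^{-s}.$$
Hence all but $O(Xe^{-s})$ of the integers $d\le X$ have been counted, and the estimate follows.
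\end{proof}

We apply this to the functions
$$w(d)=\bar\rho_a(\bg,d,b-d)/\bar\rho_a(\bg)\qquad\text{and}\qquad w(d)=\bar\rho(\bg,d)/\bar\rho(\bg),$$
where $\bg$ is any tuple. For every $b$, the event that $\bar x_1\le2$ and $\overline{b-x_1}=1$ has
probability at least $\frac14\prod_{2<p\le z}(1-2/p)$. So Lemma \ref{rho}(a) gives, in both cases,
\begin{equation}\label{wmean}
Ew(x_1)\gg q^{-3}(\log L)^{-2}\gg L^{-4}.
\end{equation}
Since $Y^{-\epsilon}=q^{-(\log L)^{1/4}/160}$, the error in Lemma \ref{sieve} with $X=Y$ is $o(Ew(x_1))$.
So is the effect of replacing $1/d$ by $\beta_d$ for $d>Y$. Therefore, for every real $X$,
\begin{equation}\label{sandwich}
Ew(x_1)\int_{eY<t\le X}\frac{dt}t\le\sum_{Y<d\le X}\beta_dw(d)\le Ew(x_1)\int_{Y/e<t\le X}\frac{dt}t.
\end{equation}

From now on $\bs$ runs over the tuples whose entries are all at most $Y$. Note that
$\sum_\bs\beta(\bs)=\exp\sum_{d\le Y}\beta_d\ll Y$. With $\bx=(x_1,\dots,x_k)$, define
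\begin{align*}
H_k&=\sum_\bs\beta(\bs)E\bar\rho(\bs,\bx),\\
\tilde H_k(a)&=\sum_\bs\beta(\bs)E\bigl(\bar\rho_a(\bs,\bx)\bigm|x_1+\dots+x_k\equiv n-|\bs|\bmod M\bigr),\\
\Sigma_a&=\sum_{1\le k\le J}\tilde H_k(a)\frac{\Lambda^{k-1}}{(k-1)!}.
\end{align*}
Under the conditioning, any $k-1$ of the $x_i$ are still independent and uniform. So Lemma \ref{rho}(a)
and (\ref{wmean}) give
\begin{equation}\label{H}
\bar S_k\le H_k\ll Y\bar S_k,\qquad\tilde H_{k+1}(a)\le aH_k,\qquad\tilde H_{k+2}(1)\gg L^{-4}H_k.
\end{equation}
Since $(\Lambda/L)^k\ge1/Y$ for $k\le J$, it follows from (\ref{tails}) and (\ref{H}) that
\begin{equation}\label{Sigma}
\Sigma_1=\cA(BL)\exp(O(\log^3L)).
\end{equation}

\begin{lemma}\label{replace}
Uniformly for $q\le L$,
$$(1+o(1))\Sigma_1-O(L^{17})\le nb_n\le nb_n(a)\le(1+o(1))\Sigma_a+O(1).$$
\end{lemma}
\begin{proof}
Deleting the factor $1-Q^{-d_0}$ changes (\ref{biased}) by at most
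$\sum_{d_0}q^{-d_0}b_{n-d_0}(a)=O(1)$. Put
$$R_a=\sum_{|\bd|<n}\beta(\bd)\bar\rho_a(\bd,d_0).$$
We first show that $R_a=(1+o(1))\Sigma_a+O(1)$. Since $\rho_a\le\bar\rho_a$, this proves the upper bound.

Separate the entries at most $Y$, which form a tuple $\bs$, from the remaining entries
$d_1,\dots,d_j$. Fix $\bs$ and $j$, and put $n'=n-|\bs|$. The corresponding part of $R_a$ is
$\beta(\bs)/j!$ times
\begin{equation}\label{inner}
\sum_{\substack{d_1,\dots,d_j>Y\\ d_1+\dots+d_j\le n'-1}}\beta_{d_1}\cdots\beta_{d_j}\,
\bar\rho_a(\bs,d_1,\dots,d_j,n'-d_1-\dots-d_j).
\end{equation}
Apply (\ref{sandwich}) to the sum over $d_1$, with the other variables fixed. This replaces $d_1$ by a
real variable $t_1$ in the size constraint, and by $x_1$ in both of its occurrences in $\bar\rho_a$. Do
the same for $d_2,\dots,d_j$ in turn. Then (\ref{inner}), divided by the conditional expectation that
appears in $\tilde H_{j+1}(a)$, lies between $I_j((n'-1)/(eY))$ and $I_j(en/Y)$, where
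$$I_j(X)=\int_{t_i>1,\ t_1+\dots+t_j\le X}\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.$$
A random variable with density $1/(t\log X)$ on $[1,X]$ has mean at most $X/\log X$. So Markov's
inequality gives
$$(1-j/\log X)(\log X)^j\le I_j(X)\le(\log X)^j.$$
If $j+1\le J$ and $|\bs|\le n/2$, both of our bounds are therefore $(1+o(1))\Lambda^j$. The terms with
$j+1>J$ contribute $O(1)$, by (\ref{tails}) and (\ref{H}). A tuple with $|\bs|>n/2$ has more than
$n/(2Y)$ entries. The total weight of such tuples is $O(n^{-2})$, so they contribute $O(1)$ to both
$R_a$ and $\Sigma_a$. This proves the estimate for $R_a$.

It remains to bound the change in $R_1$ when $\bar\rho$ is replaced by $\rho$. Let $Z$ be the sum of
$\beta(\bd)\bar\rho(\bd)$ over all tuples with entries at most $n$. The same replacement, now with the
second kind of $w$, gives
$$Z\le\sum_jH_j\frac{(\Lambda+1)^j}{j!}\ll1+\sum_{j\le J/2}H_j\frac{\Lambda^j}{j!}\ll1+L^4\Sigma_1.$$
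The tuples $\bd$ in $R_1$ with fewer than two entries above $z$ have total weight $O(zL)=O(L^{17})$. For
the others, apply (\ref{trunc}) to $(\bd,d_0)$. Each term of (\ref{trunc}) involves one or two entries.

If $d_0$ is not involved, delete $d_0$ and the involved entries from $\bar\rho$. Then sum over each
involved entry, using $\sum_{d\le n,\,r\mid d}\beta_d\ll L/r$.

If $d_0$ is involved, also delete an entry $d^*>z$ of $\bd$ that is not involved, and sum over it first.
With the rest of $\bd$ fixed, the condition $r\mid d_0$ confines $d^*$ to one class modulo $r$. So the
sum of $\beta_{d^*}$ is $O(1/z+L/r)$.

In both cases the choice of positions is absorbed by the factorial in $\beta(\bd)$, and the remaining
entries contribute at most $Z$. By Lemma \ref{eta}, the total is
$$\ll Z\sum_{z<r\le n}\Bigl(\eta_r+\frac Lr\Bigr)\Bigl(\frac1z+\frac Lr\Bigr)\ll ZL^{-6}\ll1+L^{-2}\Sigma_1.$$
This proves the lower bound.
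\end{proof}

\section{Estimating $\Sigma_a$}
{\em In this section $q$ and $a$ are fixed.} Call $k$ {\em central} if $L/\log^2L\le k\le J$. All estimates
are uniform over central $k$. Put
$$\delta=(\log L)^{-1/2},\qquad\sigma=c(u+1)-B-\log(1-q^{-1}),$$
and note that $\delta u\to0$.

Given $\bs$, let $P^*_\bs$ be the law of $\bg=(\bar x_1,\dots,\bar x_k)$, reweighted in proportion to
$\bar\rho(\bs,\bg)$. Let $E^*_\bs$ be its expectation. We omit the subscript when $\bs$ is empty. Call a
tuple {\em saturated} if it has at least $k_0=L/\log^4L$ entries equal to $1$, and at least $L^{1/2}$
entries equal to $m$ for each $m\le y$.

Let $m\le y$. By Lemma \ref{rho}(a), the $P^*_\bs$-probability that $g_i=m$, given all other entries, is at
least $\Pi(z)/(mN_m)$. So the number of entries equal to $m$ dominates a binomial variable with this
parameter. Since $mN_m\le2yL^{1/4}$, Chernoff's bound gives
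\begin{equation}\label{sat}
P^*_\bs(\bg\text{ is not saturated})\le e^{-\sqrt L}\qquad(k\ge L/(2\log^2L)).
\end{equation}
Our first step is to remove the congruence condition from $\tilde H_k(a)$.

\begin{lemma}\label{uncond}
For central $k$, $\tilde H_k(a)\sim H_k$.
\end{lemma}
\begin{proof}
We show that $E(\bar\rho_a(\bs,\bx)\mid\sum x_i\equiv b)\sim E\bar\rho(\bs,\bx)$, uniformly in $\bs$ and $b$.
To bound the contribution of the unsaturated tuples, delete $x_k$ and apply (\ref{sat}) to the other
$k-1$ entries. This contribution is at most
$$ae^{-\sqrt L}E\bar\rho(\bs,x_1,\dots,x_{k-1})\ll e^{-\sqrt L}(\log L)E\bar\rho(\bs,\bx).$$

Now fix a saturated $\bg$. Since $a\mid N_m$ for a fixed $m$, Lemma \ref{rho}(c) gives
$\bar\rho_a(\bs,\bg)\sim\bar\rho(\bs,\bg)$. Given $\bg$, the components of the $x_i$ modulo the prime powers
$p^j\,\|\,M$ are independent, and they are uniform units when $g_i=1$. A nontrivial additive character has
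mean $-1/(p-1)$ on the units if its order is $p$, and mean $0$ otherwise. Let $\omega$ be the number of odd
entries of $\bg$. By Fourier inversion, $M$ times the probability that $\sum x_i\equiv b$, given $\bg$, is
$$(1+(-1)^{b+\omega})\prod_{2<p\le z}\bigl(1+O((p-1)^{1-k_0})\bigr)=(1+(-1)^{b+\omega})(1+o(1)).$$
It therefore suffices to prove that $E^*_\bs(-1)^\omega=o(1)$.

Condition on the set $I=\{i:g_i\le2\}$ and on the entries outside $I$. The probability that exactly $j$
entries equal $2$ is then proportional to
$$\binom{|I|}j\Bigl(\frac{N_1}{2N_2}\Bigr)^j\xi_j,$$
where $\xi_j$ is the mean order of the resulting group. The $\xi_j$ are nondecreasing, and
$\xi_j\le N_2\xi_0$. A binomial distribution with $|I|$ trials and fixed parameter is unimodal, with
largest term $O(|I|^{-1/2})$. Its alternating partial sums are therefore $O(|I|^{-1/2})$. By Abel
summation, so is the conditional mean of $(-1)^j$. Finally $|I|\ge k_0$ with probability $1-o(1)$, by
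(\ref{sat}).
\end{proof}

Say that a prime is {\em used} by $\bg$ if it divides an entry. The used primes are typically close to being the
primes up to $L$, as measured by
$$\Delta(\bg)=\sum_{p\le L,\ p\text{ unused}}\frac1p+\sum_{p>L,\ p\text{ used}}\frac1p.$$

\begin{lemma}\label{typical}
For central $k$, with $P^*$-probability $1-o(1/Y)$, the tuple $\bg$ is saturated and $\Delta(\bg)\le2\delta$.
\end{lemma}
\begin{proof}
Let $X_1=\sum_i\sum_{p>L,\,p\mid g_i}1/p$. Before reweighting, the exponents of the primes in the $g_i$
are independent. As functions of these exponents, $X_1$ is nondecreasing and $\rho$ is nonincreasing.
Harris's inequality \cite{Harris} says that a nondecreasing and a nonincreasing function of independent
variables have covariance at most $0$. Hence
\begin{align*}
P^*(X_1>\delta)\le e^{-\delta L}Ee^{LX_1}
&\le\exp\Bigl(-\delta L+2kL\sum_{p>L}p^{-2}\Bigr)\le e^{-\delta L/2}.
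\end{align*}

Put $L_0=L/\log^7L$, and let $\mathcal P$ be a set of primes in $(y,L_0]$. Suppose that $\bg$ is saturated
and uses no prime of $\mathcal P$. For each $p\in\mathcal P$, choose a different entry equal to $1$ and
change it to $p$. There are at least $(k_0/2)^{|\mathcal P|}$ ways to do this, and the new tuple determines both
$\bg$ and the choices. The unweighted probability is multiplied by $\prod_{p\in\mathcal P}1/p$. By Lemmas
\ref{rho}(b) and \ref{eta}, $\rho$ is multiplied by at least $2^{-|\mathcal P|}$. Therefore
$$P^*(\bg\text{ is saturated and uses no prime of }\mathcal P)\le\prod_{p\in\mathcal P}\frac{4p}{k_0}.$$
Let $X_2$ be the sum of $1/p$ over the unused primes in $(y,L_0]$, and put $\lambda=\frac12y\log L$.
Expanding $e^{\lambda X_2}$ as a sum over sets $\mathcal P$ gives
$$E^*\bigl(1_{\text{saturated}}\,e^{\lambda X_2}\bigr)\le
\exp\sum_{y<p\le L_0}(e^{\lambda/p}-1)\frac{4p}{k_0}.$$
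The primes $p\le\lambda$ contribute at most $4\lambda^2L^{1/2}/k_0$ to the sum. The others contribute at most
$8\lambda L_0/k_0$. Both bounds are $o(1)$. So the probability that $\bg$ is saturated and $X_2>\delta/2$ is
at most $2e^{-\lambda\delta/2}$. This is $o(1/Y)$, since $\lambda\delta\asymp(\log L)^{3/2}$ and
$\log Y\asymp(\log L)^{5/4}$.

A saturated tuple uses every prime up to $y$, and $\sum_{L_0<p\le L}1/p=o(\delta)$. The lemma now follows
from (\ref{sat}).
\end{proof}

Next we find the effect of adjoining one entry to such a tuple.

\begin{lemma}\label{onestep}
Let $\bg$ be a saturated tuple of divisors of $M$ with $\Delta(\bg)\le3\delta$, and let
$w(d)=\rho(\bg,\bar d)/\rho(\bg)$. Then, uniformly in $\bg$,
$$Ew(x_1)=\frac{c}{\log L}(1+O(\delta)),\qquad\sum_{d\le Y}\beta_dw(d)=\sigma+o(1).$$
\end{lemma}
\begin{proof}
Call $t$ {\em rough} if it has no prime factor up to $L$. Let $\mathcal R(X)$ be the sum of $1/t$ over
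rough $t\le X$. By inclusion-exclusion,
$$\lim_{X\to\infty}\bigl(\mathcal R(X)-\Pi(L)\log X\bigr)=\Pi(L)\Bigl(\gamma+\sum_{p\le L}\frac{\log p}{p-1}\Bigr).$$
Lemma \ref{sieve}, applied to the indicator of the rough numbers, bounds the rate of convergence. With
Mertens's estimates we get
\begin{equation}\label{rough}
\mathcal R(X)=e^{-\gamma}\Bigl(\frac{\log X}{\log L}+1\Bigr)\Bigl(1+O\Bigl(\frac1{\log L}\Bigr)\Bigr)
\qquad(X\ge\sqrt Y).
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_{d\le X}\frac{w(d)}d=(1+O(\delta))B\,\mathcal R(X)\qquad(X\ge Y).
\end{equation}
Note first that, by Lemma \ref{rho}(a),(c),
\begin{equation}\label{wm}
1\le N_mw(m)\le1+O(2^{-\sqrt L})\qquad(m\le y).
\end{equation}

For the upper bound write $d=mm't$. Here $t$ is rough, $m$ is composed of used primes up to $L$, and $m'$ is
composed of unused primes up to $L$. We have $w(d)\le w(m)$ and $\sum1/m'=1+O(\delta)$. By (\ref{wm}), it is
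enough to show that the $m>y$ contribute $O(\delta)$ to $\sum w(m)/m$.

If such an $m$ has no prime factor above $y$, it has a divisor in $(\sqrt y,y]$, so $w(m)\ll2^{-\sqrt y}$.
These $m$ contribute $O(2^{-\sqrt y}\log y)$. If the largest prime factor of $m$ is $p>y$, then
$w(m)\le w(p)\le1/\varphi(N_p)\ll2^{-p/2}$ by Lemma \ref{rho}(c). These $m$ contribute
$O(\sum_{p>y}2^{-p/2}\log p)$. Both contributions are $O(\delta)$.

For the lower bound keep only the $d=mt$ with $m\le y$, where $t\le X/y$ is rough and has no used prime
factor. Lemma \ref{rho}(b), applied to $(\bg,m)$ and $(\bg,\bar d)$, gives
$$w(mt)\ge\frac1{N_m}\Bigl(1-\sum_{r>L,\ r\mid mt}\eta_r\Bigr).$$
The rough multiples of any integer $j$ contribute at most $\mathcal R(X)/j$ to $\mathcal R(X)$. Also
$r\mid mt$ forces $r/\gcd(r,m)$ to divide $t$. Hence
$$\sum_t\frac{w(mt)}t\ge\frac1{N_m}\Bigl(\mathcal R(X/y)-\mathcal R(X)\Bigl(3\delta+y\sum_{r>L}\frac{\eta_r}r\Bigr)\Bigr).$$
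By (\ref{rough}) and Lemma \ref{eta}, this is $(1+O(\delta))\mathcal R(X)/N_m$. Dividing by $m$ and summing
proves (\ref{claim}).

Letting $X\to\infty$ in (\ref{claim}) gives the first assertion. Taking $X=Y$ gives
$\sum_{d\le Y}w(d)/d=c(u+1)+o(1)$. Finally, by (\ref{wm}) and dominated convergence,
$$\sum_{d\le Y}\Bigl(\beta_d-\frac1d\Bigr)w(d)\longrightarrow
\sum_{d\ge1}\Bigl(\frac1{dq^d}-\frac1{dN_d}\Bigr)=-\log(1-q^{-1})-B.$$
\end{proof}

\begin{corollary}\label{Hk}
For central $k$ we have $H_k\sim e^\sigma S_k$ and $S_{k+1}/S_k=(1+O(\delta))c/\log L$.
\end{corollary}
\begin{proof}
By Lemma \ref{Sk} we may work with $\bar S_k$. The ratio $\bar S_{k+1}/\bar S_k$ is the $P^*$-mean of
$Ew(x_1)$. So the second assertion follows from Lemmas \ref{typical} and \ref{onestep}.

For the first, write $H_k=\bar S_kE^*\Theta(\bg)$, where
$$\Theta(\bg)=\sum_\bs\beta(\bs)\frac{\bar\rho(\bg,\bs)}{\rho(\bg)}\ll Y.$$
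By Lemma \ref{typical} we need only consider saturated $\bg$ with $\Delta(\bg)\le2\delta$. An integer up to
$Y$ has at most $u$ prime factors above $L$. So adjoining at most $\log^2L$ such entries keeps
$\Delta\le3\delta$. Summing over one entry at a time, Lemma \ref{onestep} shows that the tuples $\bs$ of length
$j\le\log^2L$ contribute $(\sigma+o(1))^j/j!$. Longer tuples contribute at most
$\sum_{j>\log^2L}(\log Y+O(1))^j/j!=o(1)$. Since $0<\sigma=O(u)$, we get $\Theta(\bg)\sim e^\sigma$.
\end{proof}

\section{Estimating $\mu_n$}
We can now prove the results announced in the introduction.

\begin{theorem}\label{main}
Let $G_n$ be $U(n,q)$ or $GL(n,q)$, with $q$ fixed. As $n\to\infty$,
$$\mu_n\sim Ke^{c-B}\,\frac{q^n}n\,F(\log n).$$
\end{theorem}
\begin{proof}
Let $\Lambda\le x\le L$. By Lemmas \ref{Ak} and \ref{Sk} and (\ref{tails}),
$F(x)\ge\exp((c+o(1))L/\log L)$. Consider the three sums $\Sigma_a$, $F(x)$, and
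$F'(x)=\sum_{k\ge1}S_{k+1}x^{k-1}/(k-1)!$. In each of them the noncentral $k$ contribute at most
$\exp(o(L/\log L))$. This follows from (\ref{tails}), (\ref{H}), and the estimate
$$\sum_{j\le L/\log^2L}\frac{L^j}{j!}=\exp(o(L/\log L)).$$
So Lemma \ref{uncond} and Corollary \ref{Hk} give
$$\Sigma_a\sim e^\sigma F(\Lambda),\qquad\frac{F'(x)}{F(x)}=\frac c{\log L}(1+O(\delta)).$$
Integrate the second relation over $[\Lambda,L]$, an interval of length $u\log L$. Since $\delta u\to0$, we
get $F(\Lambda)\sim e^{-cu}F(L)$. Lemma \ref{replace} now shows that, for each fixed $a$,
$$nb_n(a)\sim(1-q^{-1})^{-1}e^{c-B}F(L).$$

Because $0\le F'\le F$, it follows that $b_{n-j}(a)/b_n\to1$ for fixed $j$ and $a$, and that $b_{n-j}\ll b_n$
for $j\le n/2$. Divide the first identity of Lemma \ref{unip} by $b_n$, and use the bound
$b_{n-|g|}(\bT(g))\le\bT(g)b_{n-|g|}$. The terms with $|g|>n/2$ have an exponentially small sum. Dominated
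convergence applies to the rest. Thus $q^{-n}\mu_n/b_n\to(1-q^{-1})K$.
\end{proof}

\begin{theorem}\label{uniform}
Let $G_n$ be $U(n,q)$ or $GL(n,q)$. For all prime powers $q$ and all $n\ge3$,
$$\log\mu_n=\log\varphi(N_n)-\log n+\log\cA(B\log n)+O((\log\log n)^3),$$
with an absolute implied constant. For each fixed $q$ and large $n$, the error term is
$\gg(\log\log n)^3/(\log\log\log n)^2$.
\end{theorem}
\begin{proof}
Put $\theta=\varphi(N_n)/q^n$. Then $1/(L+\log q)\ll\theta\ll1$, and so $q^{-1/3}\ll L\theta$. A cyclic group
of order $\ell^j>1$ has mean order between $\varphi(\ell^j)$ and $\varphi(\ell^j)+\ell^{j-2}$. Hence the empty
tuple contributes $\mu(C_n)/q^n\asymp\theta$ to (\ref{biased}). We claim that
\begin{equation}\label{bn}
nb_n=\theta\,\cA(BL)\exp(O(\log^3L)).
\end{equation}

Suppose that $q>L$. Then $1\le\cA(BL)\le e^{BL}\ll1$. By (\ref{hat}), $\rho(\bd,d_0)\le N_1^{-j}$ when $\bd$ has
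$j$ entries. So the nonempty tuples contribute $O(L/q)=O(L^2\theta)$ to (\ref{biased}), and (\ref{bn}) holds.

Suppose that $q\le L$. We may assume that $n$ is large, since this excludes only finitely many groups. If
$\Sigma_1\ge L^{18}$, then (\ref{bn}) follows from Lemma \ref{replace} and (\ref{Sigma}). Otherwise
$\theta\ll nb_n\ll L^{18}$, and $\cA(BL)=\exp(O(\log^3L))$ by (\ref{Sigma}). Again (\ref{bn}) holds.

Since $\bU\ge1$, Lemma \ref{unip} gives
$$0\le q^{-n}\mu_n-b_n\ll\sum_{j=2}^nj^2q^{-j/6}b_{n-j}\le\frac{q^{-1/3}}n\cA(BL)\exp(O(\log^3L)).$$
In the last step we used (\ref{bn}) for $b_{n-j}$ when $n-j\ge\max(n/2,3)$, and $b_{n-j}\le3$ otherwise. As
$q^{-1/3}\ll L\theta$, the formula for $\log\mu_n$ follows.

Now fix $q$. By Theorem \ref{main},
$$\frac{n\mu_n}{\varphi(N_n)}\gg F(L)\ge\frac1L\sum_{k\text{ central}}S_k\frac{L^k}{k!}.$$
The central terms make up $1-o(1)$ of $\cA(BL)$, by the estimates used for $F$. The last claim of Lemma
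\ref{Sk} therefore gives the lower bound for the error term.
\end{proof}

Combining Theorem \ref{uniform} with Lemma \ref{Ak} identifies the error term in (\ref{old}).

\begin{corollary}\label{expansion}
Fix $q$, and define $W$ by $We^W=c\log n$. As $n\to\infty$,
$$\log\mu_n=n\log q-\log n+\frac{c\log n}W\Bigl(1+\frac1W+\frac{1+\pi^2/6}{W^2}+O\Bigl(\frac1{W^3}\Bigr)\Bigr).$$
In particular,
$$\log\mu_n=n\log q-\log n+\frac{c\log n}{\log\log n}
\Bigl(1+\frac{\log\log\log n+1-\log c+o(1)}{\log\log n}\Bigr).$$
\end{corollary}

\end{document}
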